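\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\Jk}{{\mathcal J}}
\newcommand{\Vk}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\title[Diophantine property of plane motions]{Diophantine property of plane motions and small values of trigonometric polynomials}
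\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every finite set of isometries of the Euclidean plane, a product of $n$ generators and their inverses is either the identity or at distance at least $c^n$ from it. Thus the group of plane motions is Diophantine, which answers a question of Aka, Breuillard, Rosenzweig, and de Saxc\'e. The same follows for every connected metabelian Lie group of polynomial growth. The main step is an exponential lower bound, at almost every point of the torus, for integer trigonometric polynomials supported on a lattice path.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Diophantine property in Lie groups}
How close to the identity can a nontrivial word in a few given elements of a Lie group be? We use the terminology of \cite{ABRS18}.

\begin{dfn}\label{def-dioph}
Let $\bG$ be a Lie group with a left-invariant Riemannian distance $\varrho$ (infinite between different components), and let $\Phi\in\bG^k$. For $\varphi$ in the group $\langle\Phi\rangle$ generated by $\Phi$, let $|\varphi|$ be the word length, and let $V(n)$ be the number of elements with $|\varphi|\le n$. The tuple $\Phi$ is {\em Diophantine} if there is $\beta>0$ such that
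$$
\varrho(\varphi,1)>V(|\varphi|)^{-\beta}\quad\text{for all but finitely many }\varphi\in\langle\Phi\rangle.
$$
The group $\bG$ is {\em Diophantine} if, for every $k\ge1$, Haar-almost every $k$-tuple is Diophantine.
\end{dfn}

The notion goes back to Gamburd, Jakobson, and Sarnak \cite{GJS}, who asked whether almost every tuple in $SU(2)$ is Diophantine. Bourgain and Gamburd \cite{BG} used it to prove a spectral gap. Kaloshin and Rodnianski \cite{KR} obtained the weaker bound $\varrho(\varphi,1)\ge c^{|\varphi|^2}$ for almost every pair in $SO(3)$, by a method that applies to other matrix groups too.

Aka, Breuillard, Rosenzweig, and de Saxc\'e \cite{ABRS15} characterized the nilpotent Lie groups that are Diophantine. They showed that all metabelian nilpotent groups are, and they found nilpotent and solvable groups that are not. In the introduction of \cite{ABRS18} they point out that the problem is open already for two basic solvable groups: the affine group of the line and the group $O(2)\ltimes\R^2$ of motions of the plane. The closest earlier result is due to Varj\'u \cite{Varju}. He proved that the pair of maps of $\C$
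\begin{equation}\label{pair}
z\mapsto xz,\qquad z\mapsto z+1
\end{equation}
is Diophantine for all $x$ with $|x|\ne1$, outside a set of Hausdorff dimension zero. His proof counts zeros of polynomials away from the unit circle by Jensen's formula, so it does not apply to rotations.

We settle the problem for the motions of the plane.

\begin{thm}\label{thm-main}
The group $O(2)\ltimes\R^2$ is Diophantine. In particular, for every $k\ge1$ and almost every $k$-tuple $\Phi$ of isometries of the plane there is $c>0$ such that
\begin{equation}\label{eq-main}
\varrho(\varphi,1)\ge c^{|\varphi|}\quad\text{for all }\varphi\in\langle\Phi\rangle\smallsetminus\{1\}.
\end{equation}
\end{thm}

Together with the nilpotent case from \cite{ABRS15}, this gives the following.

\begin{cor}\label{cor-meta}
Every connected metabelian Lie group of polynomial volume growth is Diophantine.
\end{cor}

\subsection{Small values of trigonometric polynomials}
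For $m\in\Z^k$ and $\zeta\in\C^k$ put $e_m(\zeta)=\exp(2\pi i\,m\cdot\zeta)$. By a {\em polynomial} we mean a finite sum $P=\sum c_me_m$. Its support is $\{m:c_m\ne0\}$, and $\|P\|_1=\sum|c_m|$. Let $\Pk_n$ be the set of nonzero polynomials with integer coefficients such that $\|P\|_1\le n$ and the support lies in a connected subset of the graph $\Z^k$ that contains $0$ and has at most $n$ points. Such a subset is covered by a walk of length $2n$ from the origin, so $\#\Pk_n\le e^{Cn}$ with $C=C(k)$.

\begin{thm}\label{thm-poly}
For almost every $\theta\in[0,1)^k$ there is $C(\theta)<\infty$ such that
$$
|P(\theta)|\ge e^{-C(\theta)n}\quad\text{for all $n\ge1$ and all $P\in\Pk_n$.}
$$
\end{thm}

\begin{rem}
1. By the pigeonhole principle, the exponential order is best possible in Theorem~\ref{thm-poly}, and in (\ref{eq-main}) when $k\ge2$.

2. The case $k=1$ of Theorem~\ref{thm-poly} shows that the pair (\ref{pair}) is Diophantine for almost every $x$ on the unit circle, the case excluded in \cite{Varju}.

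3. Our constants depend on the tuple, as Definition~\ref{def-dioph} allows. We do not prove that a single exponent $\beta$ serves for almost all tuples, which is required in the earlier definition of \cite{ABRS15}. The proof uses $|e_m(\theta)|=1$, and it does not cover the affine group.
\end{rem}

Let us outline the proof of Theorem~\ref{thm-poly}. If all members of an exponentially large family of functions vanish to bounded order, then a sublevel set estimate and the Borel--Cantelli lemma give an exponential lower bound almost everywhere. This is the higher order transversality argument of Hochman \cite{Hochman}, which Solomyak and Takahashi \cite{ST} applied to the Diophantine property of positive matrices. A version of it is our last step. The difficulty is that members of $\Pk_n$ can vanish to high order.

Write $n=Nt$, with $N$ large, and fix a small $\gamma>0$. Consider the points $\theta$ near which some $P_\theta\in\Pk_n$ behaves, between the scales $e^{-t}$ and $e^{-2t}$, as if it had a zero of order $N^{1-\gamma}$. We show that their measure is exponentially small in $t$. This suffices, because the sum of $N^{1-\gamma}t$ over dyadic $t$ is $O(n)$.

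As in \cite{Varju}, we group the polynomials according to the region where they are small. After a pigeonhole argument, the $P_\theta$ and their products with polynomials of degree about $W=N^{1+\gamma}$ lie in one lattice of rank $D\approx nW^{k-1}$. We reveal $\theta$ digit by digit and follow the logarithmic covolume of the dual lattice, measured by the conditional covariance of these products. A reverse Minkowski inequality shows that, in suitable units, it can decrease by at most $O(D)$ in total. A zero of high order forces a decrease of about $W^k$ at a typical digit, up to powers of $\log N$. Since $tW^k$ is much larger than $D$, we reach a contradiction.

\subsection{Structure of the paper}
Section 2 deals with covolumes, and Section 3 with jets of polynomials. Theorem~\ref{thm-poly} is proved in Section 4. Theorem~\ref{thm-main} and Corollary~\ref{cor-meta} are deduced in Section 5. Two lemmas whose proofs follow known lines are postponed to the Appendix.

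Throughout, $C$ and $c$ denote positive constants that depend only on $k$ and may change from line to line. On $\Z^k$ and $\C^k$ we use the maximum norm, and $\D(\zeta,r)$ is the closed polydisc of radius $r$. The Lebesgue measure of a set $E$ is $|E|$.

\section{Covolumes of covariance forms}

\subsection{Admissible forms}
By a {\em form} on $\Z^D$ we mean a positive semidefinite quadratic form $B$ on $\R^D$ whose kernel is spanned by integer vectors. We extend it to a Hermitian form on $\C^D$. If $\Lam\subset\Z^D$ is a subgroup, then $B$ makes $\Lam/(\Lam\cap\ker B)$ a Euclidean lattice. Let $h(B|\Lam)$ be the logarithm of its covolume, which is $0$ for the zero lattice, and let $h(B)=h(B|\Z^D)$. We call $B$ {\em admissible} if $h(B|\Lam)\ge0$ for every $\Lam$.

Let $A,A'$ be forms with $\ker A\subset\ker A'$. Let $\mu$ run over the eigenvalues of $A'$ relative to $A$ on the span of $\Lam$ modulo $\ker A$. The covolume of a lattice is the product of the covolumes of a primitive sublattice and of the orthogonal projection along it. Hence
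\begin{equation}\label{eq-ident}
h(A|\Lam)-h(A'|\Lam)=h(A|\Lam\cap\ker A')-\tfrac12\sum_{\mu>0}\log\mu .
\end{equation}

\begin{lem}\label{lem-forms}
{\rm (i)} Let $B,B'$ be forms, with $R^{-2}B$ admissible for some $R\ge1$. Suppose that $\Lam\otimes\C$ has a subspace of dimension $a$ on which $B$ is positive definite and $B\ge R^2B'$. Then
$$
h(B+B'|\Lam)\ge h(B'|\Lam)+a\log R .
$$

{\rm (ii)} Sums of admissible forms, and their pullbacks by integer linear maps, are admissible.

{\rm (iii)} If $B_{ii}$ are the diagonal entries of a form $B$, then $h(B)\le\sum_i\log(1+\sqrt{B_{ii}})$.
\end{lem}

\begin{proof}
(i) Apply (\ref{eq-ident}) to $A=B+B'$ and $A'=B'$. All eigenvalues lie in $[0,1]$, and at least $a$ of them are at most $R^{-2}$. If $a_0$ of them vanish, then the first term on the right of (\ref{eq-ident}) equals $h(B|\Lam\cap\ker B')\ge a_0\log R$. The second term is at least $(a-a_0)\log R$.

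(ii) For sums, use (i) with $R=1$ and $a=0$. For pullbacks, the claim follows from the definition.

(iii) Choose standard basis vectors that form a basis modulo $\ker B$. They generate a sublattice of finite index, and Hadamard's inequality bounds its covolume.
\end{proof}

For $A,A'$ as above, and with the eigenvalues taken on $\R^D/\ker A$, put
$$
\gap(A,A')=h(A|\Z^D\cap\ker A')+\sum_{\mu>0}(\mu-1-\log\mu).
$$
All terms are nonnegative when $A$ is admissible. The next lemma is a version of the concavity of $\log\det$ that allows the rank to drop.

\begin{lem}\label{lem-gap}
Let $A=\sum_ip_iA_i$, where the $A_i$ are forms, $p_i>0$, and $\sum p_i=1$. If $R^{-2}A$ is admissible for some $R\ge e$, then
$$
h(A)-\sum_ip_ih(A_i)\ge\tfrac12\sum_ip_i\gap(A,A_i).
$$
\end{lem}

\begin{proof}
Write (\ref{eq-ident}) for $A'=A_i$ and $\Lam=\Z^D$. Add to its right side the quantity $\frac12\sum_\mu(\mu-1)$, where zero eigenvalues are included. This quantity has mean zero over $i$, by linearity of the trace. The result is
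$$
h_i-\tfrac12a_i+\tfrac12\sum_{\mu>0}(\mu-1-\log\mu),
$$
where $h_i=h(A|\Z^D\cap\ker A_i)$ and $a_i$ is the number of zero eigenvalues. Finally, $h_i\ge a_i\log R\ge a_i$.
\end{proof}

\subsection{Spread random vectors}
A Euclidean lattice is {\em stable} if it has covolume one and all its sublattices have covolume at least one. The dual of a stable lattice is stable, see \cite{RSD}. We need a variant of the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RSD} in which no logarithm of the rank appears. It follows from their argument and a theorem of Pisier, and the proof is given in the Appendix. For another approach to reverse Minkowski inequalities, see \cite{LRR}.

\begin{lem}\label{lem-RM}
There are absolute constants $C_0,s_0>0$ such that every stable lattice $\Lam$ of rank $r$ satisfies
$$
\sum_{v\in\Lam}\exp(-\pi\|v\|^2/s^2)\le\exp(C_0r\sqrt s)\quad\text{for }0<s\le s_0 .
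$$
\end{lem}

Let $X$ be a random vector in $\Z^D$ with finitely many values, and let $\dim X$ be the dimension of their span. We say that $X$ is {\em $\kappa$-spread} if
$$
\Prob(X\in V)\le e^{-\kappa(\dim X-\dim V)}\quad\text{for every subspace $V$ of this span.}
$$

\begin{lem}\label{lem-spread}
If $X$ is $\kappa$-spread and $\kappa>0$ is smaller than an absolute constant, then the form $\ell\mapsto\kappa^{-6}\,\E(\ell\cdot X)^2$ is admissible.
\end{lem}

\begin{proof}
Let $B(\ell)=\E(\ell\cdot X)^2$. We may assume that $B\ne0$. Among the nonzero sublattices of $\Z^D$ modulo $\ker B$, choose $\Lam$, of rank $r$, that minimizes $\eta=(\operatorname{covol}\Lam)^{1/r}$. We must show that $\eta\ge\kappa^3$. The lattice $\eta^{-1}\Lam$ is stable, hence so is its dual $\eta\Lam^*$.

Pairing with $X$ defines a random element $Y\in\Lam^*$. By the definition of $B$ its second moment matrix is the identity, so $\E\|Y\|^2=r$ and the values of $Y$ span $\Lam^*\otimes\R$. Therefore $Y$ lies in a given subspace of codimension $j$ with probability at most $e^{-\kappa j}$. Multiply $Y$ by an independent random sign. Then each value has probability at most $\max\{e^{-\kappa r},\frac12e^{-\kappa(r-1)}\}=e^{-\kappa r}$. Jensen's inequality and Lemma~\ref{lem-RM} give
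$$
\exp(-\pi\eta^2r/s^2)\le\E\exp(-\pi\|\eta Y\|^2/s^2)\le\exp(-\kappa r+C_0r\sqrt s).
$$
With $\sqrt s=\kappa/(2C_0)$ we get $\eta^2\ge c\kappa^5\ge\kappa^6$.
\end{proof}

\begin{lem}\label{lem-partition}
For any $X$ and $\kappa>0$, the probability space has a finite partition into events $F_i$, of probabilities $p_i>0$, such that each conditioned vector $X|F_i$ is $\kappa$-spread and
$$
\sum_ip_i\log(1/p_i)\le1+\kappa\sum_ip_i\bigl(\dim X-\dim(X|F_i)\bigr).
$$
\end{lem}

\begin{proof}
Suppose that $F_1,\dots,F_{i-1}$ have been removed and that the remainder $F$ has probability $q_i>0$. Choose a subspace $V$ that maximizes $\Prob(F\cap\{X\in V\})\,e^{-\kappa\dim V}$, and let $F_i=F\cap\{X\in V\}$. By maximality, $X|F_i$ spans $V$ and is $\kappa$-spread, and $p_i\ge q_ie^{-\kappa(\dim X-\dim V)}$. Since $p_i=q_i-q_{i+1}$, we have $\sum p_i\log(1/q_i)\le\int_0^1\log(1/x)\,dx=1$, and the bound follows.
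\end{proof}

\section{Jets and multipliers}

\subsection{The form on jets}
Fix integers $1\le w\le W$. Let
$$
\Jk=\C[u_1,\dots,u_k]/(u_1^w,\dots,u_k^w),\qquad\alpha=\dim\Jk=w^k .
$$
We give $\Jk$ the $\ell^1$ norm of the coefficients, which is submultiplicative. For a function $\psi$ holomorphic near $\zeta\in\C^k$, let $J_\zeta\psi\in\Jk$ be the truncated Taylor series of $u\mapsto\psi\bigl(\zeta+\frac1{2\pi i}\log(1+u)\bigr)$, with the logarithm taken in each coordinate. Then $J_\zeta$ is a ring homomorphism, and $J_\zeta e_m=e_m(\zeta)(1+u)^m$. By Cauchy's estimates,
\begin{equation}\label{eq-cauchy}
\|J_\zeta\psi\|\le(4/r)^{kw}\sup_{\D(\zeta,r)}|\psi|\quad\text{for }0<r\le1 .
\end{equation}
Let $\Omega_*=\{0,\dots,w-1\}^k$. The elements $(1+u)^m$, $m\in\Omega_*$, form a basis of $\Jk$, related to the monomials by a unitriangular matrix. Writing $u_i=(1+u_i)-1$, we see that each $a\in\Jk$ has the form
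\begin{equation}\label{eq-basis}
a=\sum_{m\in\Omega_*}c_m(1+u)^m,\qquad\sum|c_m|\le2^{kw}\|a\| .
\end{equation}

Let $P$ be a random polynomial with finitely many values. Define a function $f$, and a Hermitian form $G_\zeta$ on the dual space $\Jk^*$, by
\begin{equation}\label{eq-fG}
f(\zeta)=\E|P(\zeta)|^2,\qquad G_\zeta(\lam)=\sum_{|m|\le W}\E\bigl|\lam(J_\zeta(e_mP))\bigr|^2 .
\end{equation}
We identify $G_\zeta$ with its matrix in the basis dual to the monomials. Once $\zeta$ is fixed, a polynomial $T$ acts on $\Jk^*$ by $(T\lam)(a)=\lam(a\,J_\zeta T)$. The determinant of this action is $T(\zeta)^\alpha$.

The next lemma says that when $W$ is much larger than $w$, a polynomial that is small near a real point acts as a small operator in most directions, whatever the law of $P$ is.

\begin{lem}\label{lem-local}
Let $W$ be sufficiently large, and suppose that $\delta:=w(\log W)^6/W\le1$. Let $\theta\in\R^k$ and $f(\theta)>0$. Then $G_\theta$ is positive definite, and the following hold.

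{\rm (i)} If $T$ is supported in $\{|m|\le W\}$, then $G_\theta(T\lam)\le W^{Cw}\|T\|_1^2\,G_\theta(\lam)$ for all $\lam\in\Jk^*$.

{\rm (ii)} There is a subspace $H\subset\Jk^*$ of codimension at most $\alpha/10$ such that for every polynomial $T$,
$$
G_\theta(T\lam)\le W^C\sup_{\D(\theta,\delta)}|T|^2\cdot G_\theta(\lam)\quad\text{for all }\lam\in H .
$$
\end{lem}

\begin{proof}
Let $S_i$ be the action of $1+u_i$ on $\Jk^*$. These operators commute, and $(S_i-1)^w=0$. For a finite set $\Omega\subset\Z^k$ put
$$
G^\Omega(\lam)=\sum_{m\in\Omega}\E|(S^m\lam)(J_\theta P)|^2 ,
$$
and let $\Omega_M=\{|m|\le M\}$. Since $|e_m(\theta)|=1$, we have $G_\theta=G^{\Omega_W}$. The form $G^{\Omega_*}$ is positive definite, because $J_\theta P$ is invertible with positive probability. We have $\|(1+u)^m\|\le(2|m|+2w)^{kw}$, so (\ref{eq-basis}) gives
\begin{equation}\label{eq-extra}
G^{\Omega_*}\le G^{\Omega_M}\le M^{Cw}G^{\Omega_*}\quad\text{for }M\ge W .
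\end{equation}
Write $\|\lam\|=G_\theta(\lam)^{1/2}$. Then $\|S^m\lam\|^2\le G^{\Omega_{W+|m|}}(\lam)$, and (i) follows.

To prove (ii), we first find a large subspace on which $S^m$ grows slowly. Consider $F(\Omega)=\log\det G^\Omega$ for rectangular boxes $\Omega$ with at least $w$ points on each side. It is invariant under translations, since $\det S_i=1$. Adding a layer $\Omega'$ to one face of $\Omega$ increases $F$ by $\log\det(I+(G^\Omega)^{-1}G^{\Omega'})$. This increment can only decrease if $\Omega$ is first enlarged at the opposite face. Hence $F$ is a concave nondecreasing function of each side length. By (\ref{eq-extra}), it varies by at most $C\alpha w\log W$ over boxes with sides between $w$ and $4W+1$. Therefore
$$
F(\Omega_{W+\eta})-F(\Omega_W)\le C\alpha\eta\,\frac{w\log W}{W}\quad\text{for integers }1\le\eta\le W .
$$
Put $\delta_1=w(\log W)^3/W$. The eigenvalues of $G^{\Omega_{W+\eta}}$ relative to $G^{\Omega_W}$ are at least $1$, so at most $C\alpha/(\log W)^2$ of them exceed $e^{\delta_1\eta}$. Take the span of the other eigenvectors, and intersect these subspaces over all powers of two $\eta\le W$. We obtain a subspace $H$ of codimension at most $\alpha/10$, on which $G^{\Omega_{W+\eta}}\le e^{2\delta_1\eta}G^{\Omega_W}$ for all $\eta\le W/2$. For $\eta>W/2$ this inequality follows from (\ref{eq-extra}). Thus
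\begin{equation}\label{eq-slow}
\|S^m\lam\|\le e^{\delta_1|m|}\|\lam\|\quad\text{for }\lam\in H,\ m\in\Z^k .
\end{equation}

Now fix $\lam\in H$ with $\|\lam\|=1$, and consider the holomorphic function
$$
\Psi(x)=\prod_{j=1}^k(e^{x_j}-S_j)^{-1}\lam,\qquad x\in(\C\smallsetminus2\pi i\Z)^k .
$$
If $|\Re x_j|\ge2\delta_1$ for all $j$, we expand each factor in a geometric series in $S_j$ or $S_j^{-1}$. Then (\ref{eq-slow}) gives $\|\Psi(x)\|\le(C/\delta_1)^k\le W^C$. If we know only that each $x_j$ is at distance at least $\delta_1$ from $2\pi i\Z$, we use the finite expansions in powers of $S_j-1$. Then (i) gives $\|\Psi(x)\|\le W^{Cw}$.

Suppose that $|x_j|=\delta$ for all $j$. Each $x_j$ either satisfies $|\Re x_j|\ge2\delta_1$, or lies, modulo $2\pi i$, in the rectangle
$$
|\Re z|\le2\delta_1,\qquad\delta_1\le\Im z\le2\pi-\delta_1,
$$
at distance at least $\delta/2$ from its short sides. Seen from such a point, the short sides have harmonic measure at most $Ce^{-c\delta/\delta_1}=Ce^{-c(\log W)^3}$. We apply the subharmonicity of $\log\|\Psi\|$ successively in each variable that lies in the rectangle, and obtain
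$$
\log\|\Psi(x)\|\le C\log W+Ce^{-c(\log W)^3}w\log W\le C\log W .
$$
Part (ii) now follows from Cauchy's formula
$$
T\lam=\frac1{(2\pi i)^k}\oint_{|x_1|=\delta}\!\cdots\oint_{|x_k|=\delta}T\Bigl(\theta+\frac{x}{2\pi i}\Bigr)\Psi(x)\,e^{x_1+\dots+x_k}\,dx .\qedhere
$$
\end{proof}

\subsection{Auxiliary polynomials}
A small polynomial to use in Lemma~\ref{lem-local} is supplied by the pigeonhole principle.

\begin{lem}\label{lem-dirichlet}
There is $c_0=c_0(k)\in(0,1)$ with the following property. Let $\delta>0$ be sufficiently small, and put $d=\lfloor c_0\delta^{-k-1}\rfloor$ and $g=\delta d$. For each $\theta\in\R^k$ there is a nonzero polynomial $T$ with coefficients $0,\pm1$, supported in $[0,d)^k$, such that $|T|\le e^{-g}$ on $\D(\theta,2\delta)$.
\end{lem}

\begin{proof}
There are $2^{d^k}$ polynomials with coefficients $0,1$ supported in $[0,d)^k$. On $\D(\theta,4\delta)$ they are bounded by $d^ke^{8\pi kg}\le e^{Cg}$. So are their Taylor coefficients in the variable $y=(\zeta-\theta)/(4\delta)$. For a suitable $C'$, the terms in which some exponent is at least $C'g$ contribute at most $e^{-g}/4$ when $|y|\le1/2$. Record the other coefficients to within $2^{-k-2}e^{-g}$. The number of possible records is at most $\exp(Cg^{k+1})\le\exp(Cc_0d^k)$, with $C$ independent of $c_0$. If $c_0$ is small, two of the polynomials have the same record, and we take their difference.
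\end{proof}

\begin{lem}\label{lem-generic}
Let $\Theta_d$ be the set of $\theta\in[0,1)^k$ such that $|T(\theta)|\ge\exp(-d^{k+2})$ for all nonzero $T$ with coefficients $0,\pm1$ supported in $[0,d)^k$. Almost every $\theta$ belongs to $\Theta_d$ for all large $d$.
\end{lem}

\begin{proof}
For such a $T$ and $0<\eta<1$, we have $|T|\ge\eta^{kd}$ outside a set of measure $Cd\eta$. This follows by induction on $k$: apply the hypothesis to the leading coefficient in the last variable, and keep $e^{2\pi i\theta_k}$ at distance at least $\eta$ from the roots. Take $\eta=\exp(-d^{k+1}/k)$, sum over the fewer than $3^{d^k}$ polynomials, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Sums of squares}
We call a function on $\C^k$ a {\em sum of squares} if it is a finite sum of squared moduli of entire functions. The function $f$ in (\ref{eq-fG}) is one, and so is $\det G_\zeta$, by the Cauchy--Binet formula. Every sum of squares $Y$ has two standard properties. First, $\sup_{\D(\zeta,r/2)}Y$ is at most $C$ times the mean of $Y$ over $\D(\zeta,r)$. Second, $\log\sup_{\D(\zeta,r)}Y$ is a convex function of $\log r$ (the three circles theorem). We also need the following estimate, which is proved in the Appendix.

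\begin{lem}\label{lem-psh}
Let $u$ be the logarithm of a nonzero sum of squares. For $0<\eta\le1$,
$$
\int_{[0,1]^k}\Bigl(\sup_{\D(\theta,\eta)}u-u(\theta)\Bigr)d\theta\le C\sqrt\eta\,\Bigl(\sup_{\D(0,8)}u-\sup_{\D(0,2)}u\Bigr).
$$
\end{lem}

\section{Small values of trigonometric polynomials}

\subsection{Zeros of high order are rare}
For a nonzero polynomial $P$ put
$$
\sigma_P(\theta,t)=-\log\sup_{\D(\theta,e^{-t})}|P| .
$$
This is a concave nondecreasing function of $t$. Its slope is the apparent order of vanishing of $P$ at the scale $e^{-t}$.

Fix $\gamma=\frac1{10}(k+3)^{-3}$ and $\eps=10^{-3}$. For a large integer $N$, set
$$
w=\lfloor N^{1-2\gamma}\rfloor,\qquad K=N^{1-\gamma},\qquad W=\lfloor N^{1+\gamma}\rfloor,\qquad\alpha=w^k .
$$
Let $\delta=w(\log W)^6/W$, as in Lemma~\ref{lem-local}, and let $d$ and $g$ be given by Lemma~\ref{lem-dirichlet}. Finally, set
$$
L=\lfloor g/\log N\rfloor,\qquad R=e^{g/2},\qquad\kappa=N^{-2k-1},\qquad b=N^{10(k+4)} .
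$$
Since $\delta$ is of order $N^{-3\gamma}(\log N)^6$, for large $N$ we have
\begin{equation}\label{eq-sizes}
N^{2\gamma}\le g\le d,\qquad L\le d,\qquad d^{k+3}\le N^{1/(3k+9)} .
\end{equation}

\begin{prop}\label{prop-key}
Let $N$ be sufficiently large in terms of $k$, and let $t\ge N^{1/(k+3)}$ be an integer. The set of $\theta\in\Theta_d$ for which some $P\in\Pk_{Nt}$ satisfies
\begin{equation}\label{eq-bad}
\sigma_P(\theta,t)\le N^2t\qquad\text{and}\qquad\sigma_P(\theta,2t)-\sigma_P(\theta,t)\ge Kt
\end{equation}
has measure at most $e^{-\eps t}$.
\end{prop}

The proof occupies the next three subsections. Put $n=Nt$, and assume that the measure exceeds $e^{-\eps t}$. For each point $z$ of this set choose, measurably, a polynomial $P_z\in\Pk_n$ that satisfies (\ref{eq-bad}) at $z$. All estimates below hold for large $N$, uniformly in $t$. Note that $W\le n\le t^{k+4}$.

\subsection{A common lattice}
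We sort the points $z$ according to three data.

(a) Take a walk of length $2n$ from the origin that covers the support of $P_z$. At the times $0,W,2W,\dots$ record its position, rounded down to $W\Z^k$. There are at most $3^{2kn/W}$ possible records.

(b) Record the positions and values of the coefficients of $P_z$ whose modulus exceeds $N^2$. There are at most $t/N$ such coefficients. Given (a), their positions lie in a set of at most $CnW^{k-1}\le N^{2k}t$ points. So the number of records is at most
$$
\sum_{j\le t/N}\binom{N^{2k}t}{j}\binom nj2^j\le N^{Ct/N}.
$$

(c) Record $\sigma=\lceil\sigma_{P_z}(z,t)\rceil$. It takes at most $2N^2t$ values.

There are at most $e^{\eps t}$ classes in all, so one class has measure at least $e^{-2\eps t}$. Divide $[0,1)^k$ into cubes of side $\rho_0=1/\lceil e^{t/2}\rceil$. One of them, $Q_0$, meets this class in a set $E$ with
\begin{equation}\label{eq-dens}
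|E|\ge e^{-2\eps t}|Q_0| .
\end{equation}
We have $\sigma\le N^2t$, and for all $z\in E$,
\begin{equation}\label{eq-two}
\sup_{\D(z,e^{-t})}|P_z|\ge e^{-\sigma},\qquad\sup_{\D(z,e^{-2t})}|P_z|\le e^{1-\sigma-Kt}.
\end{equation}

Apply Lemma~\ref{lem-dirichlet} at a point of $E$ to obtain a polynomial $T$. That point lies in $\Theta_d$, and $t\ge d^{3k+9}$ by (\ref{eq-sizes}). Since $Q_0$ has side at most $e^{-t/2}$, it follows that
\begin{equation}\label{eq-T}
\sup_{\D(\theta,\delta)}|T|\le e^{-g}\quad\text{and}\quad|T(\theta)|\ge\exp(-2d^{k+2})\qquad\text{for all }\theta\in Q_0 .
\end{equation}
For $0\le j\le L$, the power $T^j$ is supported in $\{|m|\le W\}$, and $\|T^j\|_1\le d^{kL}\le e^g$.

All the polynomials $T^je_mP_z$, with $0\le j\le L$, $|m|\le W$, and $z\in E$, are supported within distance $4W$ of the points recorded in (a). Adding lattice points if necessary, we may regard them as vectors in $\Z^D$, where
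\begin{equation}\label{eq-D}
n\le D\le CnW^{k-1}\le N^{2k}t .
\end{equation}
For $F\subset E$ of positive measure, let $\E_F$ denote the mean over $z\in F$. Define forms on $\Z^D$ by
$$
A_F^{(j)}(\ell)=R^2\kappa^{-6}\sum_{|m|\le W}\E_F\bigl|\ell\cdot(T^je_mP_z)\bigr|^2,\qquad A_F=\sum_{j=0}^LA_F^{(j)} .
$$
Call $F$ {\em spread} if the coefficient vector of $P_z$, with $z$ uniform in $F$, is $\kappa$-spread.

\begin{lem}\label{lem-budget}
If $F$ is spread, then the forms $R^{-2}A_F^{(j)}$ and $R^{-2}A_F$ are admissible, and $0\le h(A_F)\le3gD$.
\end{lem}

\begin{proof}
Multiplication by $T^je_m$ is an integer linear map. So admissibility, and with it the lower bound, follows from Lemmas~\ref{lem-spread} and \ref{lem-forms}(ii). By (b), the coefficients of all the $P_z$ are bounded in modulus by one sequence, whose sum is at most $N^2D+n\le2N^2D$. Hence the square roots of the diagonal entries of $A_F$ add up to at most
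$$
R\kappa^{-3}(L+1)(2W+1)^ke^g\cdot2N^2D\le e^{2g}D .
$$
Lemma~\ref{lem-forms}(iii) and the concavity of the logarithm give $h(A_F)\le D\log(1+e^{2g})\le3gD$.
\end{proof}

\subsection{A sequence of partitions}
Put $s=\lfloor t/(3\log b)\rfloor$ and $\rho_i=\rho_0b^{-i}$. Then $s\log b\ge t/4$ and $\rho_s\ge e^{-t}$. We construct increasing partitions $\xi_0,\dots,\xi_s$ of $E$ into spread sets, ignoring null sets. To get $\xi_0$, apply Lemma~\ref{lem-partition} to $E$. To get $\xi_{i+1}$, cut each atom of $\xi_i$ along the subdivision of $Q_0$ into cubes of side $\rho_{i+1}$, and apply Lemma~\ref{lem-partition} to each piece.

For a uniformly random point of $E$, let $F_i$ be the atom of $\xi_i$ that contains it, and let $Q_i$ be the cube of side $\rho_i$ that contains it. Put $p_i=|F_{i+1}|/|F_i|$. The number
$$
\omega_i=k\log b-H(Q_{i+1}\,|\,\xi_i)\ge0,
$$
where $H$ is conditional entropy, measures how far the next cube is from being uniformly distributed.

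Let $\beta_i$ be the mean entropy of the partitions supplied by Lemma~\ref{lem-partition} in the construction of $\xi_i$. Along a decreasing sequence of sets the drops in dimension add up to at most $D$. So $\sum_{i\le s}\beta_i\le s+1+\kappa D\le2\eps t$. We have $\E\log(1/p_i)=k\log b-\omega_i+\beta_{i+1}$, and hence
$$
0\le\E\log\frac{|Q_s|}{|F_s|}=\log\frac{|Q_0|}{|E|}+\sum_{i\le s}\beta_i-\sum_{i<s}\omega_i .
$$
With (\ref{eq-dens}), these relations yield
\begin{equation}\label{eq-entropy}
\sum_{i<s}\omega_i\le4\eps t,\qquad\sum_{i<s}\E\log(1/p_i)\le Ct .
\end{equation}

Let $f_F$ and $G_{F,\zeta}$ be given by (\ref{eq-fG}) for the random polynomial $P_z$, with $z$ uniform in $F$. Call $\theta\in Q_i$ {\em regular} for $F_i$ if each of the two functions $u=\log f_{F_i}$ and $u=\log\det G_{F_i,\cdot}$ satisfies
$$
u\le u(\theta)+1\quad\text{on }\D(\theta,\rho_ib^{-1/2}).
$$
Call the step $i<s$ {\em good} if $p_i\ge e^{-K}$ and $Q_{i+1}$ contains a point that is regular for $F_i$.

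\begin{lem}\label{lem-good}
The expected number of good steps is at least $s/2$.
\end{lem}

\begin{proof}
Choose $i\in\{0,\dots,s-1\}$ uniformly and independently of the random point. By (\ref{eq-entropy}), $\E\log(1/p_i)\le C\log N$. So $p_i<e^{-K}$ has probability $o(1)$ as $N\to\infty$.

Let $u_i$ be either of the two functions attached to $F_i$, and let $a_i$ be the lowest corner of $Q_i$. Put
$$
M_i=\sup_{\D(a_i,8\rho_i)}u_i,\qquad\Delta_i=M_i-\sup_{\D(a_i,2\rho_i)}u_i .
$$
We have $u_{i+1}\le u_i+\alpha\log(1/p_i)$ and $\D(a_{i+1},8\rho_{i+1})\subset\D(a_i,2\rho_i)$. Therefore
\begin{equation}\label{eq-tele}
\sum_{i<s}\Delta_i\le M_0-M_s+\alpha\sum_{i<s}\log(1/p_i).
\end{equation}

Within distance $2/n$ of $\R^k$ we have $|e_mP_z|\le Cn$ for $|m|\le W$. So (\ref{eq-cauchy}) gives $M_0\le C\alpha w\log n$. To bound $M_s$ from below, note that $\D(z,e^{-t})\subset\D(a_s,2\rho_s)$ for $z\in F_s$. By (\ref{eq-two}), the mean of $|P_z|^2$ over $\D(a_s,8\rho_s)$ is at least $ce^{-2\sigma}$. Thus $f_{F_s}(\zeta)\ge ce^{-2\sigma}$ at some point $\zeta$ of this polydisc. The vectors $J_\zeta(e_mP_z)$, $m\in\Omega_*$, have determinant $P_z(\zeta)^\alpha\prod_me_m(\zeta)$. Since $\det^{1/\alpha}$ is monotone and concave on positive semidefinite matrices, $\det G_{F_s,\zeta}\ge(cf_{F_s}(\zeta))^\alpha$. So for both functions $M_s\ge-C\alpha N^2t$.

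Now (\ref{eq-tele}) and (\ref{eq-entropy}) give $\E\Delta_i\le C\alpha N^2t/s\le N^{k+3}$. With probability $1-o(1)$, both functions therefore have $\Delta_i\le N^{k+4}=b^{1/10}$. This event depends only on $i$ and $F_i$. When it occurs, apply Lemma~\ref{lem-psh}, rescaled to $Q_i$, with $\eta=b^{-1/2}$. The irregular points fill a proportion at most $Cb^{-1/4}b^{1/10}\le b^{-1/8}$ of $Q_i$. The same bound holds for the proportion of subcubes of side $\rho_{i+1}$ that have no regular point.

If $Q_{i+1}$ is one of these subcubes with conditional probability $q$, then its conditional entropy is at most $\log2+k\log b-\frac q8\log b$. By (\ref{eq-entropy}), the total probability of this case is at most
$$
\frac{8(4\eps t/s+\log2)}{\log b}\le128\eps+o(1).
$$
Hence the step is good with probability greater than $1/2$.
\end{proof}

\subsection{The gain at a good step}
Fix a good step $i$. Write $F=F_i$ and $F'=F_{i+1}$, and let $\theta\in Q_{i+1}$ be regular for $F$. In particular, $f_F(\theta)>0$. We first show that the form on jets drops in every direction.

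\begin{lem}\label{lem-drop}
We have $G_{F',\theta}\le e^{-6K}G_{F,\theta}$.
\end{lem}

\begin{proof}
Write $\rho=\rho_{i+1}$ and $r=\rho_ib^{-1/2}=\rho\, b^{1/2}$. For $z\in F'$ we have $\D(z,e^{-t})\subset\D(\theta,r/2)$. By (\ref{eq-two}), the mean of $|P_z|^2$ over $\D(\theta,r)$ is at least $ce^{-2\sigma}$. Since $p_i\ge e^{-K}$ and $\theta$ is regular,
$$
f_F(\theta)\ge ce^{-K-2\sigma}\ge e^{-wt-2\sigma}.
$$

Consider the polynomial $\psi=\E_F\bigl[\overline{P_z(\theta)}P_z\bigr]/f_F(\theta)$. It satisfies $\psi(\theta)=1$, and $|\psi|^2\le f_F/f_F(\theta)\le e$ on $\D(\theta,r)$. Hence $|\psi|\ge1/2$ on $\D(\theta,3\rho)$. Let $\zeta\in\D(\theta,2\rho)$. By (\ref{eq-cauchy}), $\|J_\zeta(1/\psi)\|\le e^{Cwt}$. Applying (\ref{eq-basis}) to $aJ_\zeta(1/\psi)$, we can write any $a\in\Jk$ as
$$
a=\sum_{m\in\Omega_*}c_mJ_\zeta(e_m\psi),\qquad\sum|c_m|\le e^{Cwt}\|a\| .
$$
The Cauchy--Schwarz inequality gives $|\lam(J_\zeta(e_m\psi))|^2\le G_{F,\zeta}(\lam)/f_F(\theta)$. Consequently,
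\begin{equation}\label{eq-floor}
|\lam(a)|^2\le e^{Cwt+2\sigma}\|a\|^2\,G_{F,\zeta}(\lam)\quad\text{for }a\in\Jk,\ \lam\in\Jk^*,\ \zeta\in\D(\theta,2\rho).
\end{equation}

For $z\in F$, let $G_{z,\zeta}$ be the form (\ref{eq-fG}) of the single polynomial $P_z$, and put
$$
Y_z(\zeta)=\frac{\tr\bigl(\adj(G_{F,\zeta})\,G_{z,\zeta}\bigr)}{\det G_{F,\theta}} ,
$$
where $\adj$ denotes the adjugate matrix. The numerator is the coefficient of $x$ in $\det(G_{F,\zeta}+xG_{z,\zeta})$. By the Cauchy--Binet formula, $Y_z$ is a sum of squares. Regularity gives
$$
\E_FY_z(\zeta)=\alpha\,\frac{\det G_{F,\zeta}}{\det G_{F,\theta}}\le e\alpha\quad\text{on }\D(\theta,r).
$$
So $y_z=\sup_{\D(\theta,r/2)}Y_z$ satisfies $\E_Fy_z\le C\alpha$, and hence $\E_{F'}y_z\le C\alpha e^K$.

Let $z\in F'$ and $\zeta\in\D(z,\frac12e^{-2t})$. By (\ref{eq-two}) and (\ref{eq-cauchy}), $\|J_\zeta(e_mP_z)\|\le e^{Cwt-\sigma-Kt}$ for $|m|\le W$. Then (\ref{eq-floor}) yields
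$$
Y_z(\zeta)\le e\cdot\tr(G_{F,\zeta}^{-1}G_{z,\zeta})\le e^{Cwt-2Kt}\le e^{-Kt}.
$$
Apply the three circles theorem with center $z$ and radii $\frac12e^{-2t}<\rho<r/4$. The weight of the smallest radius is at least $\log(b^{1/2}/4)/(2t)\ge8/t$. Since $\theta\in\D(z,\rho)$ and $\D(z,r/4)\subset\D(\theta,r/2)$, we get $Y_z(\theta)\le(1+y_z)e^{-8K}$. Therefore
$$
\tr(G_{F,\theta}^{-1}G_{F',\theta})=\E_{F'}Y_z(\theta)\le C\alpha e^{-7K}\le e^{-6K}.\qedhere
$$
\end{proof}

A drop in $\alpha$ directions would by itself guarantee only a gap of order $\alpha\log R$, because the rank may drop. The powers of $T$ split it into $L$ successive drops, and each of them contributes to the gap.

\begin{lem}\label{lem-gain}
We have $\gap(A_F,A_{F'})\ge\alpha Lg/4$.
\end{lem}

\begin{proof}
Write $A=A_F$, $A'=A_{F'}$, $A^{(j)}=A_F^{(j)}$, and $A^{(>j)}=\sum_{j'>j}A^{(j')}$. To $\lam\in\Jk^*$ we associate the functional $\ell_\lam=\lam\circ J_\theta\in\C^D$. Then
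$$
A^{(j)}(\ell_\lam)=R^2\kappa^{-6}\,G_{F,\theta}(T^j\lam),
$$
and similarly for $F'$. The $\ell_\lam$ form a subspace $U$ of dimension $\alpha$, on which every $A^{(j)}$ is positive definite, since $T(\theta)\ne0$. By Lemma~\ref{lem-drop},
\begin{equation}\label{eq-onU}
A'\le e^{-6K}A\quad\text{on }U .
\end{equation}

Fix $j\le L$. By Lemma~\ref{lem-local}(i), $A\le W^{Cw}A^{(0)}$ on $U$. The determinant of $A^{(j)}$ on $U$ is $|T(\theta)|^{2j\alpha}$ times that of $A^{(0)}$. The eigenvalues of $A$ relative to $A^{(j)}$ on $U$ are at least $1$. By (\ref{eq-T}) and (\ref{eq-sizes}), their product is at most
$$
\exp\bigl(\alpha(Cw\log W+4Ld^{k+2})\bigr)\le e^{\alpha K/10}.
$$
So there is a subspace $U_j\subset U$ of codimension at most $\alpha/10$ on which
\begin{equation}\label{eq-Uj}
A\le e^KA^{(j)} .
\end{equation}
Let $H$ be given by Lemma~\ref{lem-local}(ii) for $G_{F,\theta}$, and put $U_j'=\{\ell_\lam:T^j\lam\in H\}$. This subspace also has codimension at most $\alpha/10$ in $U$. Applying that lemma to the powers of $T$ and using (\ref{eq-T}), we find that on $U_j'$,
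\begin{equation}\label{eq-Ujp}
A^{(>j)}\le W^C\sum_{l\ge1}e^{-2lg}\,A^{(j)}\le e^{-3g/2}A^{(j)} .
\end{equation}

Now consider the eigenvalues of $A'$ relative to $A$ on $\C^D$ modulo $\ker A$. If at least $\alpha/10$ of them lie in $(0,e^{-3K})$, then $\gap(A,A')\ge\alpha(3K-1)/10\ge\alpha Lg$, and we are done. Otherwise, let $U''$ consist of the vectors of $U$ that are $A$-orthogonal to the eigenvectors with these eigenvalues. Its codimension in $U$ is at most $\alpha/10$. Put $\Lam=\Z^D\cap\ker A'$, and let $\pi$ be an $A$-orthogonal projection onto $\Lam\otimes\C$. For $\ell\in U''$, the vector $\ell-\pi\ell$ involves only eigenvalues that are at least $e^{-3K}$. So by (\ref{eq-onU}),
$$
A(\ell-\pi\ell)\le e^{3K}A'(\ell)\le e^{-3K}A(\ell).
$$

Let $\ell\in U_j\cap U_j'\cap U''$ satisfy $A^{(j)}(\ell)=1$. Then $A(\ell-\pi\ell)\le e^{-2K}$ by (\ref{eq-Uj}). The triangle inequality and (\ref{eq-Ujp}) give
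$$
A^{(j)}(\pi\ell)\ge\tfrac14,\qquad A^{(>j)}(\pi\ell)\le(e^{-3g/4}+e^{-K})^2\le\tfrac14R^{-2}.
$$
Thus $\Lam\otimes\C$ has a subspace of dimension at least $\alpha/2$ on which $A^{(j)}$ is positive definite and $A^{(j)}\ge R^2A^{(>j)}$. By Lemmas~\ref{lem-budget} and \ref{lem-forms}(i),
$$
h(A^{(j)}+A^{(>j)}|\Lam)\ge h(A^{(>j)}|\Lam)+\alpha g/4 .
$$
Summing over $j=0,\dots,L$, we obtain $\gap(A,A')\ge h(A|\Lam)\ge\alpha Lg/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
The form $A_{F_i}$ is the conditional mean of $A_{F_{i+1}}$ given $F_i$. Lemmas~\ref{lem-budget}, \ref{lem-gap}, \ref{lem-good}, and \ref{lem-gain} therefore give
$$
3gD\ge\E h(A_{F_0})-\E h(A_{F_s})\ge\frac12\sum_{i<s}\E\gap(A_{F_i},A_{F_{i+1}})\ge\frac{s\alpha Lg}{16}.
$$
Here $s\ge ct/\log N$, $L\ge c\delta^{-k}/\log N$, and $\alpha\delta^{-k}=W^k(\log W)^{-6k}$. By (\ref{eq-D}), $D\le CNtW^{k-1}$. It follows that
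$$
W\le CN(\log N)^{6k+2}.
$$
This is false for large $N$, since $W=\lfloor N^{1+\gamma}\rfloor$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-poly}}
At coarse scales there is a bound that holds at every point.

\begin{lem}\label{lem-start}
If $n$ is large, $P\in\Pk_n$, and $\theta\in\R^k$, then $\sigma_P(\theta,2n^{1/(k+2)})\le n$.
\end{lem}

\begin{proof}
The mean of $\log|P|$ over $[0,1)^k$ is nonnegative, since a nonzero integer polynomial has Mahler measure at least $1$. Also $\log|P|\le\log n$ on $\R^k$. Put $a=n^{-1/(k+1)}$ and $\tau=\log(1/a)$. Splitting off from the mean the cube of side $2a$ centered at $\theta$, we get $\sigma_P(\theta,\tau)\le a^{-k}\log n$. Trivially, $\sigma_P(\theta,\tau-1)\ge-\log n-Cna$. By concavity, $\sigma_P(\theta,t)\le Ct\,n^{k/(k+1)}\log n$ for $t\ge\tau$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
Let $N_0$ be a large power of two. By Lemma~\ref{lem-generic}, it suffices to prove the theorem, for each such $N_0$, for almost every $\theta$ that lies in $\Theta_{d(N)}$ for all $N\ge N_0$. The sets $\Pk_n$ are finite and increasing, and each of their members is nonzero almost everywhere. So it also suffices to consider large $n$ that are powers of two.

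Let $t$ run over the powers of two between $n^{1/(k+2)}$ and $n$, and put $N=N_0n/t$. For large $n$ we have $N\le n$, so Proposition~\ref{prop-key} applies; also $\Pk_n\subset\Pk_{Nt}$. The sum of $e^{-\eps t}$ over all these pairs $(n,t)$ is finite. Hence, for almost every $\theta$, all large $n$, all these $t$, and all $P\in\Pk_n$,
$$
\sigma_P(\theta,t)\le N_0n\ \Longrightarrow\ \sigma_P(\theta,2t)\le\sigma_P(\theta,t)+N^{-\gamma}N_0n .
$$
The numbers $N$ are distinct powers of two, none smaller than $N_0$. So we may assume that $\sum N^{-\gamma}\le1/2$. Starting from Lemma~\ref{lem-start} and doubling $t$ repeatedly, we obtain
\begin{equation}\label{eq-ball}
\sup_{\D(\theta,e^{-n})}|P|\ge e^{-N_0n}\quad\text{for all }P\in\Pk_n .
\end{equation}

On this polydisc, the terms of total degree greater than $N_0$ in the Taylor series of $P$ at $\theta$ contribute at most $n(Cne^{-n})^{N_0+1}\le\frac12e^{-N_0n}$. So (\ref{eq-ball}) implies that some partial derivative of $P$, of order at most $N_0$, has modulus at least $ce^{-N_0n}$ at $\theta$.

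It remains to pass from this derivative to the value. Let $\psi$ be a polynomial supported in $\{|m|\le n\}$, and let $M\ge Cn$. Then
$$
\bigl|\{\theta\in[0,1)^k:\ |\partial_j\psi(\theta)|>M|\psi(\theta)|\}\bigr|\le Cn^2/M .
$$
Indeed, fix the other variables. If $\psi$ vanishes identically in $\theta_j$, the inequality never holds. Otherwise it forces $e^{2\pi i\theta_j}$ to lie within $Cn/M$ of one of at most $2n$ roots.

Apply this estimate to all derivatives of order less than $N_0$ of all $P\in\Pk_n$, with $M=e^{C_1n}$ and $C_1=C_1(k)$ large. Since $\#\Pk_n\le e^{Cn}$, the Borel--Cantelli lemma applies. For almost every $\theta$ and all large $n$, every derivative of $P$ of order at most $N_0$ is then at most $e^{C_1N_0n}|P(\theta)|$ in modulus at $\theta$. Hence $|P(\theta)|\ge ce^{-(C_1+1)N_0n}$.
\end{proof}

\section{Diophantine property of plane motions}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
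Identify the plane with $\C$, and fix the component of the group in which each generator lies. Then
$$
\varphi_j(z)=e^{2\pi i\theta_j}z+v_j\qquad\text{or}\qquad\varphi_j(z)=e^{2\pi i\theta_j}\bar z+v_j ,
$$
and Haar measure is Lebesgue measure in $(\theta,v)\in[0,1)^k\times\C^k$.

Consider a word of length $n$ in the $\varphi_j^{\pm1}$. The linear part of each prefix is $z\mapsto e_m(\theta)z$ or $z\mapsto e_m(\theta)\bar z$. As the prefix grows, $m$ performs a nearest neighbor walk in $\Z^k$ from the origin. Each letter $\varphi_j^{\pm1}$ adds to the translation part the image of $\pm v_j$ under the linear part of a prefix. So the translation part of the word is
\begin{equation}\label{eq-word}
\tau=\sum_{j=1}^k\bigl(P_j(\theta)v_j+\widetilde P_j(\theta)\bar v_j\bigr),\qquad P_j,\widetilde P_j\in\Pk_{n+1}\cup\{0\}.
\end{equation}

Fix $\theta$ for which Theorem~\ref{thm-poly} holds. If the polynomials in (\ref{eq-word}) are not all zero, then the real linear map $v\mapsto\tau$ has norm at least $e^{-C(\theta)(n+1)}$. In a fixed ball, the set of $v$ with $|\tau|<(4k)^{-n}e^{-C(\theta)(n+1)}$ therefore has measure $O((4k)^{-n})$. There are $(2k)^n$ words of length $n$. So for almost every $v$ there is $c_1>0$ such that each word has either $\tau\equiv0$ or $|\tau|\ge c_1^n$.

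A word that reverses orientation is far from the identity. If the linear part is multiplication by $e_m(\theta)$ with $m\ne0$, then $e_m-1\in\Pk_{n+1}$, and Theorem~\ref{thm-poly} applies to it. Near the identity, $\varrho(\varphi,1)$ is comparable to $|e_m(\theta)-1|+|\tau|$. This proves (\ref{eq-main}).

Let $k\ge2$. Almost surely $\langle\Phi\rangle$ contains a nonzero translation: a commutator of two rotations, or the square of a glide reflection. It also contains a rotation with transcendental multiplier, namely one of $\varphi_1$, $\varphi_2$, $\varphi_1\varphi_2$. These two elements generate a copy of $\Z\wr\Z$. So $V(n)$ grows exponentially, and (\ref{eq-main}) shows that $\Phi$ is Diophantine.

For $k=1$, the group is almost surely infinite cyclic. It is generated either by a glide reflection, and is then discrete, or by a rotation with $\theta_1$ irrational and not a Liouville number. In both cases $\Phi$ is Diophantine.
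\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-meta}]
Connected metabelian nilpotent Lie groups are Diophantine by \cite{ABRS15}. So assume that $\bG$ is not nilpotent. Let $\mathfrak g=\mathfrak h\oplus\mathfrak v$ be the Fitting decomposition of its Lie algebra with respect to a Cartan subalgebra $\mathfrak h$. Then $0\ne\mathfrak v=[\mathfrak h,\mathfrak v]\subset[\mathfrak g,\mathfrak g]$, so $\mathfrak v$ is an abelian ideal. The weights of $\mathfrak h$ on $\mathfrak v$ are nonzero. They are purely imaginary, because in a connected Lie group of polynomial growth every operator $\operatorname{ad}X$ has purely imaginary spectrum \cite{Guivarch,Jenkins}.

By Lie's theorem, an irreducible quotient of the $\mathfrak h$-module $\mathfrak v$ is thus isomorphic to $\C$, with $\mathfrak h$ acting through a nonzero imaginary character. This gives a homomorphism of $\mathfrak g$ onto the Lie algebra of $SO(2)\ltimes\R^2$. The latter group has trivial center, so the corresponding homomorphism from the universal cover of $\bG$ descends to a surjection $\pi:\bG\to SO(2)\ltimes\R^2$. It is Lipschitz, and preimages of null sets are null. By Theorem~\ref{thm-main}, $\pi(\Phi)$ is Diophantine for almost every $\Phi\in\bG^k$.

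For generators that preserve orientation, the polynomials $P_j$ in (\ref{eq-word}) are the abelianized Fox derivatives of the word. By Magnus's theorem \cite{Magnus}, a word with $m=0$ and all $P_j=0$ lies in the second derived subgroup of the free group. Such a word is trivial in $\bG$. Every other word is almost surely nontrivial on $\pi(\Phi)$. So $\pi$ is almost surely injective on $\langle\Phi\rangle$. It then preserves word length and the function $V$, and $\Phi$ is Diophantine.
\end{proof}

\section{Appendix: proofs of two lemmas}

\subsection{Proof of Lemma~\ref{lem-RM}}
We follow the argument of \cite{RSD}, which relies on Bobkov's maximal Gaussian measure position \cite{Bobkov}, and change only its last step. We use two results about a symmetric convex body $\Vk\subset\R^r$. Let $\nu$ be the Gaussian measure with density $s^{-r}\exp(-\pi\|y\|^2/s^2)$.

\smallskip
(B) (Cordero-Erausquin, Fradelizi, Maurey \cite{CFM}.) For each symmetric matrix $S$, the function $x\mapsto\nu(e^{xS}\Vk)$ is log-concave on $\R$.

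(M) (Pisier \cite{Pisier}.) There is a linear image $\Vk'$ of $\Vk$, of volume one, such that for every $x\ge1$ the Euclidean ball $\mathcal B$ of volume one is covered by $\exp(Cr/x)$ translates of $x\Vk'$. Here $C$ is absolute.
\smallskip

Let $\Vk(\Lam)$ be the Voronoi cell of $\Lam$. By its symmetry,
$$
1=\sum_{v\in\Lam}\nu(\Vk(\Lam)+v)\ge\nu(\Vk(\Lam))\sum_{v\in\Lam}\exp(-\pi\|v\|^2/s^2).
$$
So it suffices to show that $\nu(\Vk(\Lam))\ge\exp(-C_0r\sqrt s)$. We use induction on $r$. Stable lattices of rank $r$ form a compact set, so we may assume that $\Lam$ minimizes $\nu(\Vk(\Lam))$ among them.

Suppose that $\Lam$ has a nonzero sublattice $\Lam'$ of smaller rank and covolume one. Then $\Lam'$ is primitive, and both $\Lam'$ and the orthogonal projection $\Lam/\Lam'$ are stable. The product of their Voronoi cells is a fundamental domain for $\Lam$. The Voronoi cell has the largest $\nu$-measure among all fundamental domains, so the bound follows from the induction hypothesis.

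Otherwise, all lattices of covolume one near $\Lam$ are stable. Write $\Vk=\Vk(\Lam)$, and let $S$ be symmetric with trace zero. The function
$$
x\mapsto\nu(\Vk(e^{xS}\Lam))=s^{-r}\int_\Vk\max_{v\in\Lam}\exp\bigl(-\pi\|e^{xS}(y-v)\|^2/s^2\bigr)\,dy
$$
has a local minimum at $0$. The integrand is Lipschitz in $x$, uniformly in $y$. For $y$ in the interior of $\Vk$ and small $x$, the maximum is attained at $v=0$. By dominated convergence, this function has the same derivative at $0$ as $\nu(e^{xS}\Vk)$. That derivative therefore vanishes, and (B) gives $\nu(\Vk)\ge\nu(e^S\Vk)$. By polar decomposition, $\nu(\Vk)\ge\nu(\Vk')$, with $\Vk'$ as in (M).

Take $x=s^{-1/2}$ in (M). The ball $\sqrt s\,\mathcal B$ is covered by $\exp(Cr\sqrt s)$ translates of $\Vk'$. By Anderson's inequality, each translate has measure at most $\nu(\Vk')$. The radius of this ball is at least $c\sqrt{rs}$, so its measure is at least $1-Cs$ by Markov's inequality. Thus, for small $s$,
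$$
\nu(\Vk)\ge(1-Cs)\exp(-Cr\sqrt s)\ge\exp(-C_0r\sqrt s).
$$
This case includes $r=1$, so the induction is complete. \qed

\subsection{Proof of Lemma~\ref{lem-psh}}
First let $v\ge0$ be superharmonic in the disc $|y|<8$ of $\C$, and let $|\zeta|\le2$. We claim that
\begin{equation}\label{eq-one}
\int_0^1v(x)\,dx\le Cv(\zeta),\qquad\int_0^1\Bigl(v(x)-\inf_{|y-x|\le\eta}v(y)\Bigr)dx\le C\sqrt\eta\,v(\zeta).
\end{equation}
By the Riesz decomposition, $v=v_*+\int_{|\xi|<4}\mathcal G(\cdot,\xi)\,d\mu(\xi)$. Here $\mathcal G$ is the Green function of the disc of radius $8$, the measure $\mu$ is positive, and $v_*\ge0$ is harmonic in $|y|<4$. Since $\mathcal G(\zeta,\xi)\ge c$, the mass of $\mu$ is at most $Cv(\zeta)$. By Harnack's inequality, $v_*$ and its gradient are at most $Cv(\zeta)$ on $|y|\le2$. There the function $\mathcal G(y,\xi)+\log|y-\xi|$ and its gradient in $y$ are bounded. So (\ref{eq-one}) follows from the integrability of the logarithm and the bound
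$$
\int_0^1\log\Bigl(1+\frac\eta{|x-\xi|}\Bigr)dx\le\int_0^1\sqrt{\frac{\eta}{|x-\xi|}}\,dx\le C\sqrt\eta .
$$

Now let $v=\sup_{\D(0,8)}u-u$. For $0\le j\le k$, let $v_j(\theta)$ be the minimum of $v$ when each of the first $j$ coordinates moves in a disc of radius $\eta$. The function $v_j$ is continuous with values in $[0,\infty]$. In each remaining variable it is superharmonic or identically infinite. Apply the second inequality in (\ref{eq-one}) to $v_j$ in the variable $\theta_{j+1}$, average over $\zeta\in[0,1]$, and integrate in the other variables. This gives
$$
\int_{[0,1]^k}(v_j-v_{j+1})\le C\sqrt\eta\int_{[0,1]^k}v_j\le C\sqrt\eta\int_{[0,1]^k}v .
$$
The first inequality in (\ref{eq-one}), applied in each variable, gives $\int_{[0,1]^k}v\le C\inf_{\D(0,2)}v$. Summing over $j<k$ proves the lemma. \qed

\end{document}
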